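\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Cauchy integrals over Carleson jump contours]
{Cauchy integrals over Carleson jump contours: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Lenells based the $L^p$ theory of matrix Riemann-Hilbert problems on the following theorem: on a Carleson jump contour, which may intersect itself and pass through infinity, Cauchy integrals lie in the Smirnoff classes and their boundary values define complementary projections. We give a short proof of this theorem from the unweighted form of David's theorem and the classical theory of Smirnoff classes. A $2 \times 2$ determinant identity shows that the functions $1/(z-b)$ are eigenfunctions of the Cauchy singular operator, for all contours at once and without any local analysis of the curve. We also recover the theorems on uniqueness, Fredholmness, and contour deformation.
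\end{abstract}

\maketitle

\section{Introduction}
In a Riemann-Hilbert (RH) problem, one is given an oriented contour $\Gamma$ and a matrix function $v$ on $\Gamma$, and one looks for a matrix function $m$, analytic off $\Gamma$ and normalized at infinity, whose boundary values are related by $m_+ = m_- v$. The $L^p$ theory of such problems \cite{Deift, Zhou} depends on a correspondence between functions on $\Gamma$ and analytic functions off $\Gamma$. It is given in one direction by the Cauchy integral $\cC$ and in the other by the jump $f \mapsto f_+ - f_-$.

For a bounded Carleson Jordan curve, this correspondence goes back to David's work on the Cauchy singular operator $\cS$ \cite{David}; see also \cite{Krzyz} and \cite[Chapter 6]{BK}. The pointwise jump relations are known in much greater generality, through local analysis at points where the curve has a tangent \cite{Privalov, Tolsa}. There is a parallel theory for Hardy spaces on uniformly rectifiable domains \cite{MMT}.

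The contours of integrable systems typically intersect themselves and pass through infinity. Lenells \cite{Lenells} established the correspondence for such contours under the Carleson condition alone. This is the content of Theorems 4.1 and 4.2 of \cite{Lenells}. The other theorems of that paper are deduced from these two, and we regard them together as its main theorem. The proof takes as known the theory for Carleson Jordan curves and the boundedness of $\cS$ with Muckenhoupt weights. It computes $\cS$ on rational functions by examining each pair of boundary curves, and then passes to the limit. Unbounded contours are reduced to bounded ones by showing that both the Carleson condition and the principal value integral are invariant under linear fractional transformations.

The purpose of this paper is to give a simpler proof of the same theorem. As in \cite{BK, Lenells}, we compute $\cS$ on a dense set of rational functions. The simplification lies in how this is done. Let $k_a(z) = 1/(z-a)$ and $\langle g, h \rangle = \int_\Gamma gh\,dz$. Cauchy's $2 \times 2$ determinant identity reads
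\begin{align}\label{det}
\frac{k_a(z)k_b(\zeta) - k_a(\zeta)k_b(z)}{\zeta - z} = (a-b)\,(k_ak_b)(z)\,(k_ak_b)(\zeta).
\end{align}
Thus, when the double integral $\langle k_a, \cS k_b \rangle$ is symmetrized, the singularity cancels and the variables separate:
\begin{align}\label{key}
\langle k_a, \cS k_b \rangle = \frac{a-b}{2\pi i}\,\langle k_a, k_b \rangle^2.
\end{align}
Cauchy's formula evaluates the right-hand side, and the outcome is that $\cS k_b = \pm k_b$. The theorem then follows by density. Self-intersections and the point at infinity play no role in this computation, and the case of a Jordan curve is obtained along with the others.

We quote two results, both of which are also quoted in \cite{Lenells}: David's estimate, which we need only without weights, and the classical description of the Smirnoff classes of a bounded domain. David's estimate is deep and we do not reprove it. Some form of it is unavoidable, since the $L^2$ boundedness of $\cS$ is part of the statement to be proved. Several of our tools are borrowed. Symmetrizing the bilinear form of an odd kernel is a standard device, familiar from the $T(1)$ theorem \cite{DJ}. Lemma \ref{denselemma} is the usual duality proof of the Hartogs-Rosenthal theorem \cite[Chapter II]{Gamelin}, and Lemma \ref{weightlemma} follows the treatment of power weights in \cite{Stein, SW}. We are not aware of an earlier proof based on (\ref{key}).

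Section \ref{prelsec} states the two quoted results. Section \ref{contoursec} contains the definitions and three lemmas. The main theorem is stated and proved in Section \ref{cauchysec}. Section \ref{rhsec}, which is not needed for that proof, derives the remaining theorems of \cite{Lenells}.

\section{Preliminaries}\label{prelsec}

\subsection{Carleson curves}
A {\it composed curve} is a connected finite union of arcs in $\C$, possibly unbounded, any two of which meet at most in endpoints. Let $B(z,r)$ denote the open disk with center $z$ and radius $r$, and let $|\gamma|$ denote the length of $\gamma$. A locally rectifiable composed curve $\Gamma$ is {\it Carleson} if there is a constant $K$ such that $|\Gamma \cap B(z,r)| \leq Kr$ for all $z \in \C$ and $r > 0$. In this case Fubini's theorem gives, for $s > 1$,
\begin{align}\label{tail}
\int_{\Gamma \setminus B(z,r)} \frac{|d\zeta|}{|\zeta - z|^s}
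\leq \int_r^\infty s t^{-s-1} |\Gamma \cap B(z,t)|\,dt
\leq \frac{Ks}{s-1}\, r^{1-s}.
\end{align}

\subsection{Cauchy singular operator}
For a function $h$ on an oriented Carleson curve $\Gamma$, we write
$$(\cC h)(z) = \frac{1}{2\pi i}\int_\Gamma \frac{h(\zeta)\,d\zeta}{\zeta - z} \quad (z \notin \Gamma), \qquad
(\cS_\epsilon h)(z) = \frac{1}{\pi i}\int_{\Gamma \setminus B(z,\epsilon)} \frac{h(\zeta)\,d\zeta}{\zeta - z} \quad (z \in \Gamma),$$
and we set $\cS h = \lim_{\epsilon \to 0} \cS_\epsilon h$ at the points where this limit exists.

\begin{theorem}[David]\label{davidth}
Let $\Gamma$ be a Carleson curve and let $1 < p < \infty$. For $h \in L^p(\Gamma)$, the limit $\cS h$ exists a.e., and $\|\sup_{\epsilon > 0} |\cS_\epsilon h|\|_{L^p(\Gamma)} \leq C \|h\|_{L^p(\Gamma)}$ with $C$ independent of $h$.
\end{theorem}

See \cite[Th\'eor\`eme 1 and its corollary]{David} and, for composed curves, \cite[Chapters 4 and 5]{BK}.

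\subsection{Smirnoff classes}\label{smirnoffsubsec}
Let $G \subset \C$ be the interior of a rectifiable Jordan curve, oriented counterclockwise, and let $1 \leq p < \infty$. The class $E^p(G)$ consists of the analytic functions $F$ on $G$ for which $\int_{\gamma_n} |F|^p |dw|$ stays bounded along some sequence of rectifiable Jordan curves $\gamma_n \subset G$ that eventually surround every compact subset of $G$. The following facts are classical \cite[Chapters 3 and 10]{Duren}.

\begin{theorem}\label{smirnoffth}
Let $G$ and $p$ be as above.
\begin{enumerate}[$(a)$]
\item Each $F \in E^p(G)$ has nontangential limits a.e. on $\partial G$. The boundary function lies in $L^p(\partial G)$, and its Cauchy integral equals $F$ in $G$ and $0$ outside $\bar{G}$.

\item Let $\psi$ map the unit disk conformally onto $G$. Then $\psi'$ lies in the Hardy space $H^1$, and $F \mapsto (F \circ \psi)(\psi')^{1/p}$ is a bijection $E^p(G) \to H^p$ which preserves the $L^p$ norm of the boundary function.
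\end{enumerate}
\end{theorem}

Since $H^p$ is complete, $(b)$ shows that the boundary functions of $E^p(G)$ form a closed subspace of $L^p(\partial G)$.

\section{Carleson jump contours}\label{contoursec}
The definitions in this section are those of \cite{Lenells}. Let $\hat{\C} = \C \cup \{\infty\}$. A connected set $\Gamma \subset \hat{\C}$ is a {\it Carleson jump contour} if $\Gamma \cap \C$ is an oriented Carleson curve and $D = \hat{\C} \setminus \Gamma$ is the disjoint union of open sets $D_+$ and $D_-$ such that:
\begin{enumerate}[$(i)$]
\item $D$ has finitely many components, each bounded by a Jordan curve in $\hat{\C}$;
\item $\Gamma = \partial D_+ = -\partial D_-$ as oriented contours.
\end{enumerate}
We orient the boundary of each component $\Omega$ of $D$ so that $\Omega$ is on its left. By $(ii)$, for either sign, the boundaries of the components of $D_\pm$ partition $\Gamma$ up to finitely many points, and
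\begin{align}\label{sum}
\int_\Gamma = \pm \sum_{\Omega \subset D_\pm} \int_{\partial \Omega}.
\end{align}
From now on $\Gamma$ is a Carleson jump contour. After a translation, we may assume that $0 \notin \Gamma$. The exponent conjugate to $p$ is denoted by $q$.

\subsection{The spaces $\dot{L}^p(\Gamma)$}
For $1 \leq p < \infty$, let $\dot{L}^p(\Gamma)$ be the weighted Lebesgue space with norm $\| |z|^{1 - 2/p} h \|_{L^p(\Gamma)}$. It coincides with $L^p(\Gamma)$ if $p = 2$ or if $\Gamma$ is bounded. For each $a \in \C \setminus \Gamma$, the quantities $|z - a|$ and $|z|$ are comparable on $\Gamma$. Hence the space does not depend on the choice of origin, and (\ref{tail}) with $s = 2$ shows that it contains $k_a(z) = 1/(z-a)$.

For $1 < p < \infty$, the weights $|z|^{1 - 2/p}$ and $|z|^{1 - 2/q}$ are reciprocal. Therefore $\dot{L}^q(\Gamma)$ is the dual of $\dot{L}^p(\Gamma)$ under the pairing $\langle g, h \rangle = \int_\Gamma gh\,dz$. Since $k_0 \in \dot{L}^q(\Gamma)$, every $h \in \dot{L}^p(\Gamma)$ satisfies
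\begin{align}\label{L1}
\int_\Gamma \frac{|h(z)|}{|z|}\,|dz| < \infty.
\end{align}
For $p = 1$ this is the definition of the space. In all cases, $(\cC h)(a) = \frac{1}{2\pi i}\langle k_a, h \rangle$ is well defined for $a \in \C \setminus \Gamma$. If $\infty \notin \Gamma$, we set $(\cC h)(\infty) = 0$.

\begin{lemma}\label{denselemma}
The linear span $\cK$ of $\{k_a : a \in \C \setminus \Gamma\}$ is dense in $\dot{L}^p(\Gamma)$ for $1 < p < \infty$.
\end{lemma}
\begin{proof}
Suppose that $g \in \dot{L}^q(\Gamma)$ annihilates $\cK$, and let $u \in C_0^\infty(\C)$. The Cauchy-Pompeiu formula states that $u(z) = \frac{1}{\pi}\int_\C \bar{\partial}u(a)\,k_a(z)\,dA(a)$, where $dA$ is area measure. Since $\int_\C |\bar{\partial}u(a)\,k_a(z)|\,dA(a) \leq C/(1 + |z|)$, the bound (\ref{L1}) for $g$ allows us to apply Fubini's theorem. As $\Gamma$ has zero area, we obtain
$$\int_\Gamma ug\,dz = \frac{1}{\pi}\int_{\C \setminus \Gamma} \bar{\partial}u(a)\,\langle k_a, g \rangle\,dA(a) = 0.$$
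Hence $g = 0$, and the Hahn-Banach theorem completes the proof.
\end{proof}

\subsection{Generalized Smirnoff classes}
Let $\Omega$ be a component of $D$ and let $1 \leq p < \infty$. Choose $c \in \C \setminus \bar{\Omega}$. The map $w = 1/(z - c)$ takes $\Omega$ onto a bounded Jordan domain $G$, whose boundary has finite length $\int_{\partial\Omega} |z - c|^{-2}|dz|$ by (\ref{tail}). We say that $f \in E^p(\Omega)$ if $f(c + 1/w) \in E^p(G)$. A linear fractional map between two bounded curves has derivative bounded above and below near the first curve. So this definition does not depend on $c$, and for bounded $\partial\Omega$ it agrees with the definition by approximating curves.

The class $\dot{E}^p(\Omega)$ consists of those $f$ for which both $f$ and $zf$ lie in $E^p(\Omega)$. Since $z = c + 1/w$ and $w$ is bounded on $G$,
\begin{align}\label{Fdef}
f \in \dot{E}^p(\Omega) \quad \Longleftrightarrow \quad F(w) := w^{-1} f(c + 1/w) \in E^p(G).
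\end{align}
The classes $\dot{E}^p(D_\pm)$ and $\dot{E}^p(D)$ are defined by imposing this condition on each component. Taking $c = b$ and $F = 1$ in (\ref{Fdef}), we see that
\begin{align}\label{kE}
k_b \in \dot{E}^p(D_\pm) \quad \text{for } b \in D_\mp \cap \C.
\end{align}

\begin{lemma}\label{componentlemma}
Let $1 \leq p < \infty$. Each $f \in \dot{E}^p(\Omega)$ has nontangential limits a.e. on $\partial\Omega$, and the Cauchy integral of these limits over $\partial\Omega$ equals $f$ in $\Omega$ and $0$ outside $\bar{\Omega}$. The boundary functions form a closed subspace of $\dot{L}^p(\partial\Omega)$.
\end{lemma}
\begin{proof}
The change of variables $w = 1/(z - c)$, $\omega = 1/(\zeta - c)$ preserves orientation and nontangential approach. With $F$ as in (\ref{Fdef}), it gives
$$|F(\omega)|^p |d\omega| = |\zeta - c|^{p-2} |f(\zeta)|^p |d\zeta|, \qquad
\frac{F(\omega)\,d\omega}{\omega - w} = (z - c)\,\frac{f(\zeta)\,d\zeta}{\zeta - z}.$$
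Since $F(w) = (z-c)f(z)$, and since $c$ can be chosen different from any given $z$, the assertions are those of Subsection \ref{smirnoffsubsec} for $F$.
\end{proof}

\subsection{The Cauchy singular operator}

\begin{lemma}\label{weightlemma}
Let $1 < p < \infty$. Then $\cS h$ exists a.e. for every $h \in \dot{L}^p(\Gamma)$, and $\cS$ is bounded on $\dot{L}^p(\Gamma)$.
\end{lemma}
\begin{proof}
For $j \in \Z$, let $\Gamma_j = \{z \in \Gamma : 2^j \leq |z| < 2^{j+1}\}$, and let $h_j$ equal $h$ on $\Gamma_j$ and $0$ elsewhere. If $z \in \Gamma_l$, $\zeta \in \Gamma_j$, and $|j - l| \geq 2$, then $|\zeta - z| \geq 2^{\max(j,l) - 1} \geq |\zeta|/4$. By (\ref{L1}), the part of the integral $(\cS h)(z)$ that comes from these $j$ converges absolutely. Theorem \ref{davidth} applies to the other three values of $j$. Thus $\cS h$ exists a.e. and equals $\sum_j \cS h_j$. Moreover,
$$\|\cS h_j\|_{L^p(\Gamma_l)} \leq C\, 2^{l/p + j/q - \max(j,l)} \|h\|_{L^p(\Gamma_j)}.$$
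For $|j - l| \leq 1$ this is Theorem \ref{davidth}. For $|j - l| \geq 2$ it follows from H\"older's inequality and the bound $|\Gamma_j| \leq K2^{j+1}$.

Let $\alpha = 1 - 2/p = 1/q - 1/p$. Multiplying by $2^{l\alpha}$ and summing over $j$, we find
$$2^{l\alpha}\|\cS h\|_{L^p(\Gamma_l)} \leq C \sum_j 2^{l/q + j/p - \max(j,l)} \cdot 2^{j\alpha}\|h\|_{L^p(\Gamma_j)}.$$
The first factor in the sum is at most $2^{-|j-l|/\max(p,q)}$. Convolution with this summable sequence is bounded on $\ell^p(\Z)$, and the lemma follows.
\end{proof}

\section{Cauchy integrals over Carleson jump contours}\label{cauchysec}
The next two statements are Theorems 4.1 and 4.2 of \cite{Lenells}. We write $f_\pm$ for the nontangential limits of $f$ from $D_\pm$, and we set $\cC_\pm h = (\cC h)_\pm$.

\begin{theorem}\label{mainth1}
Let $\Gamma \subset \hat{\C}$ be a Carleson jump contour.
\begin{enumerate}[$(a)$]
\item For $1 \leq p < \infty$ and $f \in \dot{E}^p(D_\pm)$, the limit $f_\pm$ exists a.e. on $\Gamma$, lies in $\dot{L}^p(\Gamma)$, and satisfies
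$$\cC f_\pm = \pm f \ \text{ on } D_\pm, \qquad \cC f_\pm = 0 \ \text{ on } D_\mp.$$
Consequently, every $f \in \dot{E}^p(D)$ equals $\cC(f_+ - f_-)$.

\item For $1 < p < \infty$, we have $\cS^2 = I$ on $\dot{L}^p(\Gamma)$, and $\cC$ maps $\dot{L}^p(\Gamma)$ into $\dot{E}^p(D)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainth2}
For every Carleson jump contour $\Gamma \subset \hat{\C}$ and every $1 < p < \infty$, the following statements hold.
\begin{enumerate}[$(a)$]
\item $\cC_\pm = \frac{1}{2}(\pm I + \cS)$ on $\dot{L}^p(\Gamma)$. In particular, $\cC_\pm$ are bounded on this space.

\item $\cC_+ - \cC_- = I$, $\cC_\pm^2 = \pm\cC_\pm$, $\cC_\pm\cC_\mp = 0$, and $\dot{L}^p(\Gamma) = \cC_+\dot{L}^p(\Gamma) \oplus \cC_-\dot{L}^p(\Gamma)$.

\item $(\cC h)|_{D_\pm} = \pm(\cC\cC_\pm h)|_{D_\pm} \in \dot{E}^p(D_\pm)$ for every $h \in \dot{L}^p(\Gamma)$.

\item The maps $h \mapsto (\cC h)|_{D_\pm}$ and $f \mapsto \pm f_\pm$ are mutually inverse bijections between $\cC_\pm\dot{L}^p(\Gamma)$ and $\dot{E}^p(D_\pm)$.
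\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{mainth1}}

\subsubsection{Proof of $(a)$}
Apply Lemma \ref{componentlemma} to each component of $D_\pm$ and add the results, using (\ref{sum}). \qed

\subsubsection{An eigenfunction lemma}

\begin{lemma}\label{eigenlemma}
If $b \in D_\mp \cap \C$, then $\cS k_b = \pm k_b$ a.e. on $\Gamma$.
\end{lemma}
\begin{proof}
Let $a \in \C \setminus \Gamma$ and $\epsilon > 0$. We have
$$\langle k_a, \cS_\epsilon k_b \rangle = \frac{1}{\pi i}\iint_{|\zeta - z| \geq \epsilon} \frac{k_a(z)k_b(\zeta)}{\zeta - z}\,d\zeta\,dz.$$
This integral converges absolutely. Indeed, let $x = |k_a(z)|$, $y = |k_b(\zeta)|$, and $t = |\zeta - z|^{-1}$. Then $3xyt \leq (xy)^{3/2} + (yt)^{3/2} + (tx)^{3/2}$, and each term on the right is integrable over $|\zeta - z| \geq \epsilon$ by (\ref{tail}) with $s = 3/2$. We may therefore interchange $z$ and $\zeta$ and average the two expressions. By (\ref{det}), the result is
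$$\langle k_a, \cS_\epsilon k_b \rangle = \frac{a - b}{2\pi i}\iint_{|\zeta - z| \geq \epsilon} (k_ak_b)(z)\,(k_ak_b)(\zeta)\,d\zeta\,dz.$$
Now let $\epsilon \to 0$. Since $k_a, k_b \in L^2(\Gamma)$, dominated convergence applies on the right, and by Theorem \ref{davidth} it also applies on the left. This proves (\ref{key}):
$$\langle k_a, \cS k_b \rangle = \frac{a - b}{2\pi i}\,\langle k_a, k_b \rangle^2.$$

By (\ref{kE}) and part $(a)$, the number $\langle k_a, k_b \rangle = 2\pi i\,(\cC k_b)(a)$ equals $\pm 2\pi i/(a - b)$ if $a \in D_\pm$, and $0$ if $a \in D_\mp$. In both cases we get $\langle k_a, \cS k_b \rangle = \pm\langle k_a, k_b \rangle$. Thus $\cS k_b \mp k_b \in L^2(\Gamma)$ annihilates $\cK$, and it vanishes by Lemma \ref{denselemma}.
\end{proof}

\subsubsection{Proof of $(b)$}
By Lemma \ref{eigenlemma}, $\cS^2 = I$ on $\cK$. Since $\cK$ is dense and $\cS$ is bounded, $\cS^2 = I$ on $\dot{L}^p(\Gamma)$. Hence
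$$P_\pm = \tfrac{1}{2}(I \pm \cS)$$
are bounded complementary projections on $\dot{L}^p(\Gamma)$.

Let $X_\pm = \{f_\pm : f \in \dot{E}^p(D_\pm)\}$. By Lemma \ref{componentlemma}, this is a closed subspace of $\dot{L}^p(\Gamma)$. By Lemma \ref{eigenlemma}, $P_\pm k_b$ equals $k_b$ if $b \in D_\mp$, and $0$ if $b \in D_\pm$. In view of (\ref{kE}), $P_\pm$ maps $\cK$ into $X_\pm$. It therefore maps all of $\dot{L}^p(\Gamma)$ into $X_\pm$.

Given $h \in \dot{L}^p(\Gamma)$, we can thus choose $f \in \dot{E}^p(D)$ with
\begin{align}\label{fpm}
f_+ = P_+h, \qquad f_- = -P_-h.
\end{align}
Then $f_+ - f_- = h$, so part $(a)$ gives $\cC h = f \in \dot{E}^p(D)$. \qed

\subsection{Proof of Theorem \ref{mainth2}}
Since $f = \cC h$ in (\ref{fpm}), we have $\cC_\pm = \pm P_\pm$. This proves $(a)$ and $(b)$. Part $(c)$ is Theorem \ref{mainth1}$(a)$ applied to $(\cC h)|_{D_\pm}$.

It remains to prove $(d)$. If $h \in \cC_\pm\dot{L}^p(\Gamma)$, then $\pm(\cC h)_\pm = P_\pm h = h$. Conversely, let $f \in \dot{E}^p(D_\pm)$ and put $h = \pm f_\pm$. Then $\cC h = f$ on $D_\pm$ by Theorem \ref{mainth1}$(a)$. Taking boundary values, we get $h = \pm\cC_\pm h \in \cC_\pm\dot{L}^p(\Gamma)$. \qed

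\section{Riemann-Hilbert problems}\label{rhsec}
We now derive the theorems of \cite[Section 5]{Lenells}. The arguments are condensed forms of the ones given there, which in turn go back to \cite{BC, Deift, Zhou}.

\subsection{Definition}
Let $1 < p < \infty$ and $v : \Gamma \to GL(n,\C)$. A {\it solution of the $L^p$-RH problem $(\Gamma, v)$} is an $n \times n$ matrix function $m \in I + \dot{E}^p(D)$ with $m_+ = m_-v$ a.e. For the {\it homogeneous} problem one requires $m \in \dot{E}^p(D)$ instead.

We shall use two consequences of (\ref{Fdef}) and Theorem \ref{smirnoffth}$(b)$. First, $\dot{E}^p(D)$ is stable under multiplication by bounded analytic functions. Second, if $f_1, \dots, f_k \in \dot{E}^p(D)$ and $1 \leq k \leq p$, then $f_1 \cdots f_k \in \dot{E}^1(D)$. Indeed, (\ref{Fdef}) takes this product to $w^{k-1}F_1 \cdots F_k$, which lies in $E^1(G)$ by H\"older's inequality.

\subsection{Uniqueness}

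\begin{theorem}[{\cite[Theorem 5.6]{Lenells}}]
If $n \leq p$ and $\det v = 1$ a.e., then the $L^p$-RH problem $(\Gamma, v)$ has at most one solution, and any solution has determinant $1$ throughout $D$.
\end{theorem}
\begin{proof}
Let $A$ be a constant matrix, and let $M \in A + \dot{E}^p(D)$ satisfy $M_+ = M_-v$. Then $\det M - \det A$ lies in $\dot{E}^1(D)$ and has no jump. By Theorem \ref{mainth1}$(a)$, $\det M = \det A$. In particular, $\det m = 1$ for every solution $m$.

Let $\tilde{m}$ be a second solution, and let $M$ be $m$ with its $l$th row replaced by the $j$th row of $\tilde{m}$. The jump condition holds row by row, so the above applies to $M$. By Cramer's rule, $(\tilde{m}m^{-1})_{jl} = \det M = \delta_{jl}$.
\end{proof}

\subsection{Vanishing lemma}
Suppose that $v = (v^-)^{-1}v^+$, where $v^\pm : \Gamma \to GL(n,\C)$ and their inverses lie in $I + \dot{L}^p(\Gamma) \cap L^\infty(\Gamma)$. Put $w^\pm = \pm(v^\pm - I)$ and $\cC_w h = \cC_+(hw^-) + \cC_-(hw^+)$. On matrix functions in $\dot{L}^p(\Gamma)$, the operator $T = I - \cC_w$ takes the form
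\begin{align}\label{Tdef}
Th = P_+(hv^-) + P_-(hv^+).
\end{align}

\begin{theorem}[{\cite[Lemma 5.9 and Theorem 5.10]{Lenells}}]
Each of the following statements implies the next: $(a)$ $T$ is bijective; $(b)$ the $L^p$-RH problem $(\Gamma, v)$ has exactly one solution; $(c)$ the homogeneous problem has no nonzero solution; $(d)$ $T$ is injective.

If $v^\pm$ are continuous on $\Gamma \subset \hat{\C}$, then $T$ is Fredholm. If, moreover, $w^\pm$ are nilpotent, then $T$ has index zero and $(a)$--$(d)$ are equivalent.
\end{theorem}
\begin{proof}
Let $A = I$ or $A = 0$. The pairs $m_\pm \in A + \dot{L}^p(\Gamma)$ with $m_+ = m_-v$ are parametrized by $m_\pm = (A + h)v^\pm$ with $h \in \dot{L}^p(\Gamma)$. By Theorem \ref{mainth2}, such a pair comes from a function $m \in A + \dot{E}^p(D)$, necessarily unique, if and only if
$$P_-(m_+ - A) + P_+(m_- - A) = 0,$$
that is, $Th = \cC_wA$. So the solutions of the two RH problems correspond bijectively to those of $Th = \cC_wI$ and $Th = 0$. The three implications follow.

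For a continuous scalar function $g$ on $\Gamma$, consider the commutator $h \mapsto \cS(hg) - (\cS h)g$. It vanishes for $g = 1$. For $g = k_a$ it is the rank one operator $h \mapsto -\frac{1}{\pi i}\langle k_a, h \rangle k_a$. The proof of Lemma \ref{denselemma} shows that a finite measure on $\Gamma$ which annihilates $\cK$ is concentrated at $\infty$, so $\C + \cK$ is uniformly dense in $C(\Gamma)$. Hence the commutator is compact for every continuous $g$. Working entry by entry, we obtain the same for matrix-valued $g$.

It follows that, for continuous invertible $v^\pm$, replacing $v^\pm$ by $(v^\pm)^{-1}$ in (\ref{Tdef}) produces a two-sided inverse of $T$ modulo compact operators. Thus $T$ is Fredholm. If $w^\pm$ are nilpotent, then $I \pm tw^\pm$ are continuous and invertible for $0 \leq t \leq 1$. Hence $I - t\cC_w$ is a path of Fredholm operators from $I$ to $T$. So $T$ has index zero, and $(d)$ implies $(a)$.
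\end{proof}

\subsection{Contour deformations}
Let $\hat{\Gamma}$ be a Carleson jump contour which contains the set $\Gamma$, and let $\hat{D} = \hat{\C} \setminus \hat{\Gamma}$. We regard $v$ as a jump matrix on $\hat{\Gamma}$ by inverting it where the two orientations disagree and setting it equal to $I$ on $\hat{\Gamma} \setminus \Gamma$.

\begin{theorem}
Suppose that $g : \hat{D} \to GL(n,\C)$ and $g^{-1}$ are bounded and lie in $I + \dot{E}^p(\hat{D})$. Then $m \mapsto mg^{-1}$ is a bijection from the solutions of the $L^p$-RH problem $(\Gamma, v)$ onto those of $(\hat{\Gamma}, g_-vg_+^{-1})$.
\end{theorem}
\begin{proof}
By Theorems \ref{mainth1} and \ref{mainth2}, the elements of $\dot{E}^p(D)$ are exactly the Cauchy integrals with density in $\dot{L}^p(\Gamma)$, the density being the jump. The same is true for $\hat{\Gamma}$. Hence restriction identifies $\dot{E}^p(D)$ with the functions in $\dot{E}^p(\hat{D})$ that have no jump across $\hat{\Gamma} \setminus \Gamma$. The problems $(\Gamma, v)$ and $(\hat{\Gamma}, v)$ therefore have the same solutions. Right multiplication by $g^{\pm 1}$ preserves $I + \dot{E}^p(\hat{D})$, because $mg^{\pm 1} = (m - I)g^{\pm 1} + g^{\pm 1}$. Finally, $m_+ = m_-v$ is equivalent to $(mg^{-1})_+ = (mg^{-1})_-\,g_-vg_+^{-1}$.
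\end{proof}

Theorem 5.12 of \cite{Lenells} is the case in which $\hat{\Gamma} = \Gamma \cup \gamma$ for a Jordan curve $\gamma$, and $g = I$ on one side of $\gamma$.

\section{Conclusions}
The main theorem of \cite{Lenells} has been obtained for the same contours, spaces, and exponents, and from fewer quoted results. The following ingredients of the earlier proof are no longer needed:
\begin{itemize}
\item the theory of the Cauchy projections on a Carleson Jordan curve (Theorems 2.2$(b)$ and 2.3 there), and the case analysis over pairs of boundary curves;
\item the theorem on Muckenhoupt weights, and the verification of the $A_p$ condition (Theorem 2.1 with a nonconstant weight, and the proof of Proposition 3.11);
\item the invariance of the Carleson condition under linear fractional transformations (Proposition 3.1 and Appendix A);
\item the estimate on thin annuli at points of tangency, and the transformation law for principal values (Lemma 3.12 and Proposition 3.13).
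\end{itemize}
Their place is taken by Lemmas \ref{weightlemma} and \ref{eigenlemma}. Outside David's theorem, the Carleson condition enters only through the bound (\ref{tail}) and the bound on the length of $\Gamma$ in a dyadic annulus.

\end{document}
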